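\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\lfrak}{\mathfrak{l}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Mfrak}{\mathfrak{M}}

\begin{document}
\title{A conjecture of Frey for elliptic curves with given $2$-division field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frey conjectured that the modular degree of an elliptic curve over $\Q$ is bounded by a power of the conductor. For curves with a given $2$-division field, taken up to quadratic twist, we prove such a bound with only $O(X^\epsilon)$ exceptions of conductor at most $X$, with an exponent controlled by the number of bad primes. When that number is bounded, a quasi-polynomial bound holds with only $(\log X)^{O(1)}$ exceptions. We prove the same for the $abc$ conjecture, counting triples by their radical.
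\end{abstract}

\maketitle

\section{Conductors and modular degree}

Let $E$ be an elliptic curve over $\Q$ of conductor $N$. By modularity \cite{Wiles, TW, BCDT} it is dominated over $\Q$ by $X_0(N)$, and the least degree $m_E$ of such a covering is the \emph{modular degree} of $E$. There are two well-known conjectures about this integer. The one due to Watkins \cite{Watkins} concerns its $2$-part, and Esparza-Lozano and Pasten \cite{EP} proved it for almost all quadratic twists of a curve with a rational point of order $2$. The other one concerns its size, and it implies the $abc$ conjecture with some exponent \cite{Frey, Murty}.

\begin{conjecture}[Frey]\label{ConjFrey}
There is a constant $K$ such that $\log m_E\le K\log N$ for all $E$ over $\Q$.
\end{conjecture}

The general bounds in the literature are exponentially weaker. Murty and Pasten \cite{MP} obtained $\log m_E\ll N\log N$; see also \cite{vK}. Pasten has recently sharpened the corresponding estimates for the discriminant \cite{PastenSzpiro}, and has obtained stronger bounds for special classes of curves and triples \cite{PastenThue, PastenSubexp}. For coprime positive integers $a+b=c$ with radical $R=\mathrm{rad}(abc)$, Stewart and Yu \cite{SY} proved $\log c\ll R^{1/3}(\log R)^3$. The power of $R$ comes from the size of the primes in the theory of $p$-adic linear forms in logarithms, and it persists when $abc$ has a bounded number of prime factors.

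One can instead try to show that counterexamples are rare, as in \cite{FNT}. For $abc$ triples, a classical bound says that $O(Y^{2\lambda/3+\epsilon})$ of them have $c\le Y$ and $R\le Y^\lambda$. Bernert, Browning, Lichtman and Ter\"av\"ainen \cite{BBLT} have lowered the exponent when $\lambda$ is close to $1$. These estimates are fixed positive powers of the bound for the radical.

In this note we obtain exceptional sets of subpolynomial size, and even of polylogarithmic size. Some notation is needed. For a number field $F$, let $\Ecal_F$ be the set of elliptic curves $E$ over $\Q$, up to isomorphism, such that $E[2]\subseteq E(F)$ and no quadratic twist of $E$ has smaller conductor. Thus $\Ecal_F$ represents all the twist families whose $2$-torsion is defined over $F$, and every Frey curve has a twist in $\Ecal_\Q$. For a positive integer $n$ put
$$
\kappa(n)=2+\#\{v_p(n): p\mid n\},
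$$
and let $\kappa_E$ be the value of $\kappa$ at the denominator of the $j$-invariant $j_E$. We have $\kappa_E\le \omega(N)+2$, where $\omega$ counts distinct prime factors. Note that $\kappa$ counts only distinct \emph{exponents}, so it can stay bounded while $\omega$ grows.

\begin{theorem}\label{ThmPoly}
Let $F$ be a number field and let $\epsilon>0$. There is $C=C(F,\epsilon)$ such that all but $O_{F,\epsilon}(X^\epsilon)$ of the curves $E\in\Ecal_F$ of conductor $N\le X$ satisfy
$$
\log m_E\le \kappa_E^{\,C\kappa_E^3}\cdot\log N.
$$
\end{theorem}

\begin{theorem}\label{ThmQuasi}
Let $F$ be a number field. There is $C=C(F)$ with the following property. For all $k\ge2$ and $X\ge 11$, all but at most $(\log X)^{Ck^3}$ of the curves $E\in \Ecal_F$ with $N\le X$ and $\kappa_E\le k$ satisfy
$$
\log m_E\le (\log N)^{Ck^3}.
$$
\end{theorem}

Both theorems also hold with the Faltings height $h(E)$, or the logarithm of the absolute minimal discriminant $|\Delta_E|$, in place of $\log m_E$. For comparison, the triples with $abc$ squarefree already give $\gg X^{2/3}$ curves in $\Ecal_\Q$ with $N\le X$ and $\kappa_E=3$. The uniformity in $k$ allows many more bad primes than the normal number $\log\log X$: both bounds in Theorem \ref{ThmQuasi} are $X^{o(1)}$ for $k\le(\log X)^{1/4}$.

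Here is the corresponding statement for coprime positive integers $a+b=c$.

\begin{theorem}\label{ThmABC}
Write $R=\mathrm{rad}(abc)$ and $\kappa=\kappa(abc)$.
\begin{itemize}
\item[(i)] For each $\epsilon>0$ there is $C$ such that all but $O_\epsilon(X^\epsilon)$ of the triples with $R\le X$ satisfy $\log c\le \kappa^{C\kappa^3}\log R$.
\item[(ii)] There is an absolute constant $C$ such that, for $k\ge 2$ and $X\ge 11$, all but at most $(\log X)^{Ck^3}$ of the triples with $R\le X$ and $\kappa\le k$ satisfy $\log c\le (\log R)^{Ck^3}$.
\end{itemize}
\end{theorem}

These results fall short of Conjecture \ref{ConjFrey} in three ways: exceptions are not excluded, the exponent depends on $\kappa_E$, and the constants depend on $F$. They do not address Watkins' conjecture.

The proofs rest on Theorem \ref{ThmUnit}, which counts the large solutions of
$$
x_1^{r_1}\cdots x_k^{r_k}+x_1^{s_1}\cdots x_k^{s_k}=1
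$$
when the bases \emph{and} the exponents vary. By the exponential bounds quoted above, the exponents are at most polynomial in the conductor. So even an enormous counterexample gives a point $(x,r,s)$ of small height on a transcendental hypersurface. This is the setting of the counting theorems of Bombieri--Pila, Pila--Wilkie and Binyamini--Novikov--Zak \cite{BP, PW, BNZ}, whose inductive strategy we follow. We need explicit dependence on the dimension, so we argue directly. We interpolate the exponents $\ell$-adically, as in Skolem's method, and we choose the auxiliary prime $\ell$ as Heath-Brown does in \cite{HB}. The algebraic varieties on which the induction stops are treated with the $abc$ theorem for function fields \cite{Mason} and a theorem of Evertse, Schlickewei and Schmidt \cite{ESS}.

\section{Preliminaries}

The absolute logarithmic Weil height of an algebraic number $u$ is written $h(u)$. Unless stated otherwise, implied constants depend only on $F$.

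\subsection{Faltings height and Manin constant}
Let $f_E$ be the newform of $E$, with Petersson norm $\|f_E\|$ on $\Gamma_0(N)$, and let $c_E$ be the Manin constant of a parametrization of least degree. With the normalizations of \cite{EP},
\begin{equation}\label{EqnDeg}
m_E=4\pi^2c_E^2\|f_E\|^2\exp(2h(E)).
\end{equation}

\begin{lemma}\label{LemmaHeights}
Let $E\in\Ecal_F$ have conductor $N$. Each of $\log m_E$, $h(E)$ and $\log|\Delta_E|$ is at most $O(h(j_E)+\log N)$, and $h(j_E)\ll N\log N$. Only $O(1)$ curves in $\Ecal_F$ have a given $j$-invariant.
\end{lemma}

\begin{proof}
Let $S$ consist of $2$ and the primes ramified in $F$. We claim that $E$ is semistable at every $p\notin S$. If the reduction at $p$ is potentially good, inertia acts on the $2$-adic Tate module through a finite subgroup of $SL_2(\Z_2)$ which is trivial modulo $2$, hence through $\{\pm1\}$. If it is potentially multiplicative, inertia acts unipotently up to a quadratic character. In both cases, additive reduction at $p$ would be removed by twisting by $(-1)^{(p-1)/2}p$. This twist does not change the conductor at other primes, so the claim follows from the minimality of $N$.

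Two curves in $\Ecal_F$ with the same $j\ne0,1728$ therefore differ by a quadratic twist unramified outside $S$. Those with $j=0,1728$ have good reduction outside $S$. This proves the last assertion.

The quotient of $|\Delta_E|$ by the denominator of $j_E$ is $\gcd(c_4^3,\Delta_E)$. It is supported on $S$, with bounded exponents since the model is minimal, so it is $O(1)$. By \cite[Proposition 2.1]{Silverman} we get $12h(E)\le h(j_E)+O(1)$ and $h(j_E)\ll \max\{1,h(E)\}$. Moreover $h(E)\ll N\log N$ by \cite{MP}.

Finally, the Manin constants of the optimal curves that are semistable outside $S$ are bounded in terms of $S$ \cite[Theorem 1.3]{PastenShimura}. Isogenous curves over $\Q$ are joined by an isogeny of degree at most $163$ \cite{Mazur, Kenku}, so $c_E=O(1)$. As $\|f_E\|^2\le N^{O(1)}$ (see \cite{Murty}), the bound for $m_E$ follows from \eqref{EqnDeg}.
\end{proof}

\subsection{Unit equations}
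The following is contained in the case $n=2$ of \cite[Theorem 2.1]{ESS}.

\begin{lemma}[Evertse--Schlickewei--Schmidt]\label{LemmaESS}
There are absolute constants $\eta>0$ and $c_0>1$ with the following property. Let $\Gamma\subseteq(\overline{\Q}^\times)^2$ be a group of finite rank $\rho$. At most $c_0^{\rho+1}$ solutions of $u+v=1$ have the form $(u,v)=(u_0u_1,v_0v_1)$ with $(u_0,v_0)\in\Gamma$, $u_1,v_1\in\overline{\Q}^\times$ and $h(u_1)+h(v_1)\le\eta\, h(u_0)$.
\end{lemma}

\subsection{Exponential identities on curves}
Let $k\ge2$ and put $\nu=(k+3)^3$. Given holomorphic functions $y_i,r_i,s_i$ ($1\le i\le k$) on a disc, a vector $\xi\in\C^k$ and a constant $\gamma\in\C\smallsetminus\{0,1\}$, define
$$
\lambda_\xi=\sum_i r_i(y_i-\xi_i),\qquad \mu_\xi=\sum_i s_i(y_i-\xi_i),\qquad \Phi_{\xi,\gamma}=\gamma e^{\lambda_\xi}+(1-\gamma)e^{\mu_\xi}-1.
$$

\begin{lemma}[Order of vanishing at a general point]\label{LemmaOrder}
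There is a point $p$ of the disc such that, for all $\xi$ and $\gamma$, the function $\Phi_{\xi,\gamma}$ either is identically zero or vanishes to order at most $\nu$ at $p$.
\end{lemma}

\begin{proof}
The function $W_\xi=\lambda_\xi'(\mu_\xi''+(\mu_\xi')^2)-\mu_\xi'(\lambda_\xi''+(\lambda_\xi')^2)$ is a polynomial in $\xi$ of degree at most $3$. So the functions $\lambda_\xi',\mu_\xi',W_\xi$, for all $\xi$, span a space $\mathcal W$ of dimension at most $2(k+1)+\binom{k+3}{3}\le\nu-1$. Take $p$ where the Wronskian of a basis of $\mathcal W$ is non-zero (any $p$ if $\mathcal W=0$). Then non-zero elements of $\mathcal W$ vanish to order at most $\nu-2$ at $p$.

Suppose that $\Phi=\Phi_{\xi,\gamma}$ vanishes to order at least $\nu+1$ at $p$. Let $f_1=(e^{\lambda_\xi})'$ and $f_2=(e^{\mu_\xi})'$. Then
$$
\Phi'f_2'-\Phi''f_2=\gamma(f_1f_2'-f_1'f_2)=\gamma e^{\lambda_\xi+\mu_\xi}W_\xi
$$
vanishes to order at least $\nu-1$. Hence $W_\xi=0$, and $f_1,f_2$ are linearly dependent. Thus $\Phi'$ is a constant multiple of $f_1$ or of $f_2$, so it is a nowhere vanishing function times an element of $\mathcal W$. Its order at $p$ is at least $\nu$, which forces $\Phi'=0$ and $\Phi=0$.
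\end{proof}

For $e\in\Z^k$ we write $x^e=\prod_i x_i^{e_i}$ and $e\cdot r=\sum_ie_ir_i$.

\begin{lemma}[Identities on a curve of small degree]\label{LemmaCurve}
Let $Z$ be an irreducible curve of degree at most $\delta$ in a complex affine space whose coordinates include $x_i,r_i,s_i$ ($1\le i\le k$). Take a disc in the smooth locus of $Z$ on which the $x_i$ do not vanish, and branches $y_i=\log x_i$ on it. Suppose that $\Phi_{\xi,\gamma}=0$ for some $\xi$ and $\gamma$. Then there is an integer matrix $M$ with $k$ columns, with entries of absolute value at most $\delta$, such that:
\begin{itemize}
\item[(i)] if $e\in\Z^k$ and $Me=0$, then $x^e$ is constant on $Z$;
\item[(ii)] the entries of $Mr$ and $Ms$ are constant on $Z$, and they are integers of absolute value at most $(k+2)\delta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\widetilde Z$ be the smooth projective model of $Z$. Let $T\subseteq \widetilde Z$ consist of the points at infinity and the zeros of the $x_i$, so that $\#T\le(k+1)\delta$. Let $M$ have the rows $(\mathrm{ord}_t\,x_1,\dots,\mathrm{ord}_t\,x_k)$ for $t\in T$. The bound on the entries and (i) are clear.

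Put $U=\gamma e^{\lambda_\xi}$ and $V=(1-\gamma)e^{\mu_\xi}$, so $U+V=1$. Take a loop in $\widetilde Z\smallsetminus T$ based in the disc, and let $e\in\Z^k$ be the vector of winding numbers of the $x_i$ along it. Analytic continuation multiplies $U$ and $V$ by the functions $\alpha=\exp(2\pi \sqrt{-1}\,e\cdot r)$ and $\beta=\exp(2\pi \sqrt{-1}\,e\cdot s)$. Going around once and twice gives $U\alpha+V\beta=U\alpha^2+V\beta^2=1$. Therefore
$$
UV(\alpha-\beta)^2=(U+V)(U\alpha^2+V\beta^2)-(U\alpha+V\beta)^2=0,
$$
and $\alpha=\beta=1$. So $e\cdot r$ and $e\cdot s$ are constant integers, and they are the winding numbers of $U$ and $V$ along the loop.

It follows that $U$ extends to a single-valued holomorphic function on $\widetilde Z\smallsetminus T$ omitting $0$ and $1$. By Picard's great theorem it is a rational function on $\widetilde Z$. Loops around the points of $T$ show that $Mr=(\mathrm{ord}_t\, U)_t$ and $Ms=(\mathrm{ord}_t(1-U))_t$. If $U$ is constant we are done. Otherwise $U^{-1}\{0,1,\infty\}\subseteq T$, and the Riemann--Hurwitz formula gives
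$$
\deg U\le 2\,\mathrm{genus}(\widetilde Z)-2+\#T\le \delta^2+(k+1)\delta.
$$
This proves (ii).
\end{proof}

\section{Unit equations with variable bases and exponents}

Let $F\subseteq\C$ be a number field of degree $g$, with ring of integers $\Ocal$. Let $k\ge2$ and $B\ge3$. A \emph{$(k,B)$-solution} is a point $P=(x,r,s)\in(\Ocal\smallsetminus\{0\})^k\times\Z^k\times\Z^k$ with $x^r+x^s=1$, such that all conjugates of its $3k$ coordinates have absolute value at most $B$. We write $u(P)=x^r$ and $v(P)=x^s$.

\begin{theorem}\label{ThmUnit}
There is $c=c(F)$ such that for all $k\ge2$, $B\ge3$ and $\theta\ge2$, the number of values $u=u(P)$ of $(k,B)$-solutions with
$$
h(u)>(k\theta)^{ck^3}\log B
$$
is at most $(k\theta)^{ck^3}\left(B^{1/\theta}\log B\right)^{ck^2}$.
\end{theorem}

For the rest of this section we fix $k,B,\theta$, we refer to $(k,B)$-solutions as solutions, and we put
$$
\nu=(k+3)^3,\qquad d=\left\lceil 4g\nu(8gk\theta)^{3k}\right\rceil=(k\theta)^{O(k)}.
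$$

\subsection{Charts}
Write $z=(z_1,\dots,z_{3k})=(x,r,s)$. The \emph{length} of a polynomial is the sum of the absolute values of its coefficients. A \emph{chart of dimension $n$} consists of a set $I\subseteq\{1,\dots,3k\}$ with $\#I=n$, and polynomials $G_1,\dots,G_{3k-n}\in\Z[z]$ of degree at most $3kd$ and length at most $(dB)^{6kd}$. We attach to it
$$
J=\det\left(\partial G_i/\partial z_\beta\right)_{i,\ \beta\notin I},\qquad \Theta=J\,x_1\cdots x_k,\qquad \mathcal V=\{G_1=\dots=G_{3k-n}=0,\ \Theta\ne0\}\subseteq\C^{3k},
$$
with $J=1$ when $n=3k$. A point lies in the chart if it lies in $\mathcal V$. The set $\mathcal V$ is smooth, and the $z_\alpha$ with $\alpha\in I$ are local coordinates at each of its points.

For $\alpha\in I$, let $D_\alpha$ be the derivation of $\Q(z)$ that kills the $G_i$ and the $z_\beta$ with $\beta\in I\smallsetminus\{\alpha\}$, and sends $z_\alpha$ to $\Theta$. On $\mathcal V$ it induces $\Theta\,\partial/\partial z_\alpha$. By Cramer's rule, each $D_\alpha z_\beta$ is zero or $\pm x_1\cdots x_k$ times a maximal minor of the Jacobian matrix of the $G_i$. We can therefore extend $D_\alpha$ to a derivation of the polynomial ring $\Z[z,L_1,\dots,L_k]$ by the rule $D_\alpha L_i=(D_\alpha x_i)/x_i$. The variable $L_i$ plays the role of $\log x_i$.

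Put $\lambda=\sum r_iL_i$ and $\mu=\sum s_iL_i$. For a word $w$ in the alphabet $I$, let $D_w$ be the corresponding product of the $D_\alpha$. The chain rule defines polynomials $A_w,A^*_w\in\Z[z,L]$ by
\begin{equation}\label{EqnAw}
D_w(e^\lambda)=A_we^\lambda,\qquad D_w(e^\mu)=A^*_we^\mu.
\end{equation}
Explicitly, $A_\emptyset=1$ and $A_{\alpha w}=D_\alpha A_w+A_wD_\alpha\lambda$, and similarly for $A_w^*$. Let $a_w,b_w\in\Z[z]$ be obtained from $A_w,A_w^*$ by setting $L=0$. Let $\mathbf a=(a_w)$ and $\mathbf b=(b_w)$ be the vectors indexed by the words with $1\le|w|\le\nu$.

\begin{lemma}\label{LemmaSize}
The polynomial $\Theta$ and the entries of $\mathbf a$ and $\mathbf b$ have degree at most $(kd)^{O(1)}$ and length at most $\exp((kd)^{O(1)}\log B)$.
\end{lemma}

\begin{proof}
The polynomials $\Theta$, $D_\alpha z_\beta$ and $D_\alpha L_i$ have degree at most $10k^2d$ and length at most $\Lambda=(3k)!\,(3kd\,(dB)^{6kd})^{3k}$. Passing from $A_w$ to $A_{\alpha w}$ adds at most $11k^2d$ to the degree, and multiplies the length by at most $(\deg A_w+2k)\Lambda$. The same holds for $A_w^*$, and there are at most $\nu$ steps.
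\end{proof}

We call $P\in\mathcal V$ \emph{degenerate} in the chart if
\begin{equation}\label{EqnDegenerate}
\gamma\,\mathbf a(P)+(1-\gamma)\,\mathbf b(P)=0\quad\text{for some }\gamma\in\C\smallsetminus\{0,1\}.
\end{equation}
In a chart of dimension $0$ there are no words, so every point is degenerate.

Condition \eqref{EqnDegenerate} has an analytic meaning. Near $P$ on $\mathcal V$, substitute for $L_i$ the branch of $\log(x_i/x_i(P))$ vanishing at $P$. Then $\gamma e^\lambda+(1-\gamma)e^\mu-1$ vanishes at $P$, and by \eqref{EqnAw} so do its images under the $D_w$ with $|w|\le\nu$. Since $\Theta(P)\neq0$, this function vanishes to order greater than $\nu$ at $P$.

\subsection{Degenerate solutions}

\begin{proposition}\label{PropDeg}
There is $c_1=c_1(F)$ such that the solutions that are degenerate in a given chart yield at most $(kd)^{c_1k}$ values $u$ with $h(u)>(kd)^{c_1k^2}\log B$.
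\end{proposition}

\begin{proof}
Consider the closed subset of $\C^{3k+1}$, with coordinates $(z,\gamma)$, defined by the $G_i$ and the entries of $\gamma\mathbf a+(1-\gamma)\mathbf b$. It is also cut out by $3k+2$ general linear combinations of these polynomials. By Lemma \ref{LemmaSize} and B\'ezout's inequality, the degrees of its irreducible components add up to at most some $\delta=(kd)^{O(k)}$.

For a component $Y$, let $Y^\circ$ be the open subset where $\Theta\gamma(1-\gamma)\ne0$. Every degenerate solution is the projection of a point of some $Y^\circ$. A component of dimension $0$ contributes at most one solution. Fix a component $Y$ of positive dimension that contributes at least one.

Consider the countable list of functions $x^e$, $e\cdot r$, $e\cdot s$ with $e\in\Z^k$. Choose a smooth point $p_0\in Y^\circ$ and a non-zero tangent vector $\tau$ at $p_0$ such that every listed function which is non-constant on $Y^\circ$ has non-zero derivative along $\tau$. This is possible because the tangent bundle of the smooth locus is irreducible, so it is not a countable union of proper closed subvarieties. Cut $Y$ with an affine subspace of codimension $\dim Y-1$ through $p_0$ whose direction meets $T_{p_0}Y$ in $\C\tau$. The component $Z$ through $p_0$ is a curve of degree at most $\delta$, smooth at $p_0$ and tangent to $\tau$. Hence a listed function that is constant on $Z$ is constant on $Y^\circ$.

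Take a small disc about $p_0$ in $Z\cap Y^\circ$, and branches $y_i=\log x_i$ on it. Let $p$ be given by Lemma \ref{LemmaOrder}, and put $\xi_i=y_i(p)$. The disc projects to $\mathcal V$, and the image of $p$ satisfies \eqref{EqnDegenerate} with the constant $\gamma(p)$. Pulling back, we see that $\Phi_{\xi,\gamma(p)}$ vanishes to order greater than $\nu$ at $p$. So it is identically zero, and Lemma \ref{LemmaCurve} provides a matrix $M$. By the choice of $Z$, assertions (i) and (ii) of that lemma hold on all of $Y^\circ$.

By (ii) and Cramer's rule, there are fixed $r^*,s^*\in\Q^k$ with $Mr=Mr^*$ and $Ms=Ms^*$ on $Y^\circ$, whose entries have absolute value at most
$$
\sigma=k!\,(k+2)\delta^{k+1}=(kd)^{O(k^2)}.
$$
Let $b$ be a common denominator of these entries. By (i), the monomials $x^e$ with $Me=0$ are constant on $Y^\circ$. Their values form a group $\Gamma_0\subseteq F^\times$ of rank at most $k$. Let $\Gamma_1\subseteq\overline\Q^\times$ be the group of $b$-th roots of elements of $\Gamma_0$.

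Let $P=(x,r,s)$ be a solution coming from $Y^\circ$. Choose $b$-th roots of the $x_i$, and use them to define $u_1=x^{r^*}$ and $v_1=x^{s^*}$. Then $(u(P)/u_1)^b=x^{b(r-r^*)}\in\Gamma_0$, and likewise for $v(P)$. Thus
$$
(u(P),v(P))=(u_0u_1,v_0v_1),\qquad (u_0,v_0)\in\Gamma_1^2,\qquad h(u_1)+h(v_1)\le 2k\sigma\log B.
$$
If $h(u(P))>2(1+\eta^{-1})k\sigma\log B$, then $h(u_1)+h(v_1)\le\eta\, h(u_0)$. By Lemma \ref{LemmaESS}, there are at most $c_0^{2k+1}$ such values $u(P)$. We conclude by summing over the at most $\delta$ components.
\end{proof}

\subsection{Non-degenerate solutions}
Put $Q=(kd)^{c_2}B^{1/\theta}\log B$, where $c_2=c_2(F)\ge 1$ is large enough for Step 1 below.

\begin{proposition}\label{PropNondeg}
Assume $Q\le B$. The non-degenerate solutions in a chart of dimension $n\ge1$ are covered by $Q^{O(k)}$ charts of dimension $n-1$.
\end{proposition}

\begin{proof}
\emph{Step 1: The auxiliary prime.} Let $P$ be a non-degenerate solution, and write $u,v,\mathbf a,\mathbf b$ for the values at $P$. If $\mathbf a,\mathbf b$ are linearly independent, let $\Xi$ be a non-zero $2\times2$ minor of the matrix they form. Otherwise, the failure of \eqref{EqnDegenerate} leaves three cases:
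$$
\mathbf b=0\ne\mathbf a,\qquad \mathbf a=0\ne\mathbf b,\qquad \mathbf a=\mathbf b\ne0.
$$
In these cases $u\mathbf a+v\mathbf b$ equals $u\mathbf a$, $v\mathbf b$ or $\mathbf a$ respectively, and we let $\Xi$ be a non-zero entry of $\mathbf a$ or $\mathbf b$.

If a prime $\lfrak$ of $F$ does not divide $\Xi\,\Theta(P)\in\Ocal\smallsetminus\{0\}$, then $u$ and $v$ are $\lfrak$-adic units, and in every case
\begin{equation}\label{EqnUnit}
u\mathbf a+v\mathbf b\not\equiv0 \pmod{\lfrak}.
\end{equation}
By Lemma \ref{LemmaSize}, the absolute norm of $\Xi\,\Theta(P)$ has logarithm at most $(kd)^{O(1)}\log B$. It is essential that this does not depend on $h(u)$. If $c_2$ is large, Chebyshev's estimates give an odd prime $\ell\in(Q,2Q]$ that is unramified in $F$ and does not divide this norm.

For each $\ell$, fix a prime $\lfrak\mid\ell$ and let $q\le(2Q)^g$ be its norm. We classify the non-degenerate solutions by the chosen $\ell$, by $P$ modulo $\lfrak^2$, and by $(r,s)$ modulo $q-1$. There are $Q^{O(k)}$ classes. Fix a class $\Sigma$ and a point $P_0\in\Sigma$.

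\smallskip
\emph{Step 2: An analytic equation of small order.} Let $\Rcal=\Ocal_\lfrak[[t_\alpha:\alpha\in I]]$. This is a regular local ring of dimension $n+1$, with maximal ideal $\Mfrak=(\ell,(t_\alpha)_{\alpha\in I})$. Since $J(P_0)$ is a unit, the implicit function theorem gives $\tilde z=(\tilde x,\tilde r,\tilde s)\in\Rcal^{3k}$ with
$$
G_i(\tilde z)=0,\qquad \tilde z(0)=P_0,\qquad \tilde z\equiv P_0 \pmod{\ell\Rcal},\qquad \tilde z_\alpha=z_\alpha(P_0)+\ell t_\alpha\quad(\alpha\in I).
$$
By the uniqueness in Hensel's lemma, every $P\in\Sigma$ equals $\tilde z(t(P))$ for some $t(P)\in(\ell\Ocal_\lfrak)^I$.

Let $\zeta_i\in\Ocal_\lfrak$ be the $(q-1)$-th root of unity congruent to $x_i(P_0)$. Put $\tilde L_i=\log(\tilde x_i/\zeta_i)\in\ell\Rcal$ and
$$
\Phi=\zeta^{r(P_0)}\exp\Big(\sum_i\tilde r_i\tilde L_i\Big)+\zeta^{s(P_0)}\exp\Big(\sum_i\tilde s_i\tilde L_i\Big)-1\in\Rcal.
$$
These series converge because $\ell$ is odd. The exponents are constant modulo $q-1$ on $\Sigma$, so
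$$
\Phi(t(P))=u(P)+v(P)-1=0\qquad\text{for all }P\in\Sigma.
$$

We claim that $\Phi\notin\Mfrak^{2\nu+1}$. The substitution $(z,L)\mapsto(\tilde z,\tilde L)$ carries $D_\alpha$ to the derivation $\tilde D_\alpha=\ell^{-1}\Theta(\tilde z)\,\partial/\partial t_\alpha$ of $\Rcal[1/\ell]$. As $\tilde L_i(0)\equiv0 \pmod \lfrak$, equation \eqref{EqnAw} gives
$$
(\tilde D_w\Phi)(0)\equiv u(P_0)a_w(P_0)+v(P_0)b_w(P_0) \pmod{\lfrak}
$$
for non-empty $w$. By \eqref{EqnUnit}, this is a unit for some $w$ with $|w|\le\nu$. On the other hand, each $\ell\tilde D_\alpha$ is a derivation of $\Rcal$, so it lowers the $\Mfrak$-adic order by at most one. If $\Phi\in\Mfrak^{2\nu+1}$, then $\ell^{|w|}(\tilde D_w\Phi)(0)$ would have valuation at least $2\nu+1-|w|>|w|$. This contradiction proves the claim.

\smallskip
\emph{Step 3: An algebraic equation.} Let $T=\lceil7gk\theta d\rceil\le 8gk\theta d$. The initial form of $\Phi$ is a non-zero form of degree at most $2\nu$ in $n+1$ variables over $\mathbb F_q$. At most $2\nu T^n$ monomials of degree less than $T$ are not divisible by its leading monomial. Using $2Q\le B^2$ and the definition of $d$, we obtain
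$$
\#\big(\Rcal/(\Phi\Rcal+\Mfrak^T)\big)\le q^{2\nu T^n}\le B^{4g\nu(8gk\theta)^nd^n}\le B^{d^{n+1}}.
$$
There are more than $B^{d^{n+1}}$ polynomials in the variables $z_\alpha$ ($\alpha\in I$) having degree less than $d$ in each variable and integer coefficients in $[0,B^d]$. After substituting $\tilde z$, two of them have the same image in this quotient. Let $H\ne0$ be their difference.

For $P\in\Sigma$, evaluation at $t(P)$ shows that $H(P)\in\lfrak^T$. All conjugates of $H(P)$ have absolute value at most $d^nB^dB^{nd}\le B^{7kd}$. So its absolute norm is at most $B^{7gkd}\le Q^T<\ell^T$, and therefore $H(P)=0$.

\smallskip
\emph{Step 4: New charts.} Choose successive partial derivatives $H_0=H$, $H_{i+1}=\partial H_i/\partial z_{\alpha_i}$, ending in a non-zero constant. This takes at most $3kd$ steps. Each $H_i$ has degree at most $3kd$ and length at most $d^{3k}B^dd^{3kd}\le(dB)^{6kd}$. Adjoining $H_i$ to the equations of the chart and removing $\alpha_i$ from $I$ gives a chart of dimension $n-1$. Its Jacobian determinant is $\pm JH_{i+1}$, because $H_i$ involves only the variables indexed by $I$.

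Every $P\in\Sigma$ satisfies $H_i(P)=0\ne H_{i+1}(P)$ for some $i$. Hence these charts, at most $3kd$ in number, cover $\Sigma$. Summing over the classes proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUnit}]
Since $d=(k\theta)^{O(k)}$, it suffices to show that at most $Q^{O(k^2)}$ values $u$ satisfy $h(u)>(kd)^{c_1k^2}\log B$. There are $B^{O(k)}$ solutions in all, so we may assume $Q\le B$.

Every solution lies in the unique chart of dimension $3k$. Apply Proposition \ref{PropNondeg} to this chart, then to each of the resulting charts, and so on. After $3k$ rounds we have produced $Q^{O(k^2)}$ charts in total. Every solution is degenerate in one of them, since all points are degenerate in dimension $0$. Now apply Proposition \ref{PropDeg} to each chart.
\end{proof}

\section{Consequences for Frey's conjecture}

Fix a finite extension $F'/F$ in which all ideals of $F$ become principal. We will apply Theorem \ref{ThmUnit} over $F'$. For each $E\in\Ecal_F$ choose a Legendre parameter $u_E\in F\smallsetminus\{0,1\}$, so that
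\begin{equation}\label{Eqnj}
j_E=256\,\frac{(u_E^2-u_E+1)^3}{u_E^2(1-u_E)^2},\qquad h(j_E)=6h(u_E)+O(1).
\end{equation}
By Lemma \ref{LemmaHeights}, the map $E\mapsto u_E$ has fibres of size $O(1)$, and
\begin{equation}\label{EqnCompare}
\max\{\log m_E,\ h(E),\ \log|\Delta_E|\}\ll h(u_E)+\log N\ll N\log N.
\end{equation}

\begin{lemma}\label{LemmaLegendre}
There is an integer $c_3=c_3(F)\ge1$ with the following property. Let $k$ be an integer, and let $E\in\Ecal_F$ have $N\le Y$ and $\kappa_E\le k$. Then $u_E=u(P)$ for some $(c_3k,c_3Y^2)$-solution $P$ over $F'$.
\end{lemma}

\begin{proof}
Let $\pfrak\mid p$ be a prime of $F$ at which the pair $(v_\pfrak(u_E),v_\pfrak(1-u_E))$ is non-zero. The pair is $(t,0)$, $(0,t)$ or $(-t,-t)$ with $t>0$, and \eqref{Eqnj} gives $2t=-v_\pfrak(j_E/256)$. If $p$ is odd, it divides the denominator of $j_E$, and hence it divides $N$. The number $t$ is determined by $v_p(j_E/256)$ and the ramification index of $\pfrak$. So only $O(\kappa_E)$ different pairs occur.

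Multiplying together the primes with the same pair, we obtain ideals $\mathfrak a_i\mid 2N$ with
$$
(u_E)=\prod_i\mathfrak a_i^{r_i},\qquad (1-u_E)=\prod_i\mathfrak a_i^{s_i},\qquad |r_i|,|s_i|\ll h(u_E)+1\ll N\log N.
$$
In $F'$, each $\mathfrak a_i$ has a generator $x_i$. By Dirichlet's unit theorem we may choose it with all conjugates $O(N)$.

The numbers $u_E/x^r$ and $(1-u_E)/x^s$ are units of $F'$. Their heights are $O(N(\log N)^3)$, as $\kappa_E\ll\log N$. Hence they are products of a fixed finite set of generators of the unit group, with exponents $O(N^2)$. Adjoin these generators to the $x_i$, and pad with bases equal to $1$ if necessary.
\end{proof}

In the two proofs below it suffices, by dyadic summation, to treat the curves with $Y/2<N\le Y$. Recall that $N\ge11$. We put $B=c_3Y^2$, so that $\log B\ll\log N$. By \eqref{EqnCompare}, both arguments apply equally to $h(E)$ and $\log|\Delta_E|$.

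\begin{proof}[Proof of Theorem \ref{ThmQuasi}]
Since $\kappa_E\ll\log Y$, we may assume that $k$ is an integer with $k\ll\log Y$. Apply Theorem \ref{ThmUnit} with $c_3k$ in place of $k$ and with $\theta=\log B$. By Lemma \ref{LemmaLegendre}, all but $(\log Y)^{O(k^3)}$ of the curves under consideration have $h(u_E)\le(\log N)^{O(k^3)}$. The result follows from \eqref{EqnCompare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPoly}]
There are finitely many curves of bounded conductor, so we may take $Y$ large. Consider the curves with $\kappa_E=k$. Apply Theorem \ref{ThmUnit} with $c_3k$ in place of $k$ and with $\theta=2+8c(c_3k)^2/\epsilon$. Together with Lemma \ref{LemmaLegendre} and \eqref{EqnCompare}, this gives $C_1=C_1(F,\epsilon)$ such that $\log m_E\le k^{C_1k^3}\log N$ for all but at most
\begin{equation}\label{EqnCount}
k^{C_1k^3}(\log Y)^{C_1k^2}Y^{\epsilon/4}
\end{equation}
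of these curves.

Let $C=C_1\max\{1,8/\epsilon\}$. If $k^{Ck^3}\ge Y^2$, then $\log m_E\le k^{Ck^3}\log N$ holds without exception, by \eqref{EqnCompare}. Otherwise $k^{C_1k^3}\le Y^{\epsilon/4}$ and $k\ll_{F,\epsilon}(\log Y)^{1/3}$. In that case \eqref{EqnCount} is at most $Y^{\epsilon/2+o(1)}$, uniformly in $k$. Summing over these $k$ gives $O_{F,\epsilon}(Y^\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmABC}]
A triple is determined by $u=a/c$, and $h(u)=\log c$. By \cite{SY} we have $\log c\ll R$; in particular only finitely many triples have $R<11$, and we may discard them. In each of $a,b,c$, multiply together the primes that occur with the same exponent. This exhibits $u$ as the value of a $(3\kappa,O(R))$-solution over $\Q$. The two preceding proofs now apply with $R$ in place of $N$ and $\log c$ in place of $\log m_E$.
\end{proof}

\end{document}
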